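\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\nt}{\noindent}

\title{\bf Thick Graphs and Nonseparable Invariant Extension\\ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kakutani and Oxtoby showed that Lebesgue measure has a nonseparable invariant extension. For an arbitrary $\sigma$-finite invariant measure on an arbitrary group, Kharazishvili obtained such an extension when the measure is ergodic, the group has the cardinality of the continuum, and the continuum hypothesis holds. We prove in ZFC that one exists for every such measure on every group $G$ of cardinality at least the continuum. When $|G|^{\aleph_0}=|G|$, we determine all the measure-preserving systems that arise from invariant extensions: they are exactly the extensions of the given system that have cardinality at most $2^{|G|}$. The same description holds for every isometry-invariant extension of Lebesgue measure on $\R^n$. The proofs use an invariant form of the thick graph construction of Sun and Zhang.
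\end{abstract}

\section{Introduction}

Lebesgue measure can be extended, without losing its invariance, to a measure whose measure algebra is not separable. Two constructions appeared in 1950. Kodaira and Kakutani \cite{KK} used the graph of a discontinuous homomorphism and obtained weight $\cont$, the cardinality of the continuum. Kakutani and Oxtoby \cite{KO} used almost invariant sets of full outer measure and obtained the largest possible weight $2^{\cont}$.\footnote{See \S16 of \cite{HR} for Haar measure on compact metrizable groups. Later variants, including algebraic methods for commutative groups, are discussed in \cite{BS} and \cite{KPR}.}

Both constructions depend on regularity. One lists the $\cont$ compact sets of positive measure, each of which has $\cont$ points, and picks new points from them by transfinite induction. However, an arbitrary invariant measure need not have any comparable family of sets, even if it extends Lebesgue measure. The theorem of Ciesielski and Pelc \cite{CP} does apply to all isometry-invariant extensions of Lebesgue measure, but it enlarges them by new null sets, which leaves the measure algebra as it was. For arbitrary measures on arbitrary groups, the strongest result we know on enlarging the measure algebra is due to Kharazishvili \cite{Kh09}. It says that, under the continuum hypothesis (CH), every nonzero $\sigma$-finite ergodic invariant measure on a group of cardinality $\cont$ has a nonseparable invariant extension.\footnote{Ergodic measures are called metrically transitive in \cite{Kh09}. See \cite{Kh13} for a survey of open questions on extensions of invariant measures.}

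This leaves the problem of whether the Kakutani--Oxtoby theorem holds in ZFC for all $\sigma$-finite invariant measures on all sufficiently large groups. We show that it does. CH and ergodicity can both be dropped, and any cardinality at least $\cont$ is allowed. In fact the only obstruction is the trivial one, namely that the underlying set of the group carries no nonseparable probability measure at all.

We then ask which measure-preserving systems can be reached by invariant extension. If $|G|^{\aleph_0}=|G|$, for instance if $|G|=\cont$, the answer is that every extension of the given system can be reached, subject only to the obvious bound on its size. In particular, an ergodic measure has an ergodic invariant extension of weight $2^{|G|}$. The last statement fails for a group of cardinality $\beth_\omega$.

The method comes from a different subject. To model a continuum of agents with individual risk, Sun and Zhang \cite{SZ} partition $[0,1]$ into sets $C_k$ of full outer measure, indexed by the points of a second probability space $K$. The graph $\{(x,k):x\in C_k\}$ then has full outer measure in $[0,1]\times K$, and the product measure passes through it to an extension of Lebesgue measure.\footnote{They draw on constructions of Doob and Fremlin, and note a related observation of Podczeck.} The useful feature for us is that $K$ is arbitrary and needs no algebraic structure. Two things have to be supplied. One is a partition that is compatible with the group and requires no regularity of the measure. We obtain it by adapting a normal form for group elements used by Protasov and Slobodianiuk \cite{PS}. The other is a way to prescribe the action of the group on the new sets. For this we use a separate graph for each countable subgroup.

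Section \ref{sec:basics} fixes the terminology. Section \ref{sec:main} states the results, and the Appendix contains all the proofs.

\section{Basics}\label{sec:basics}

Let a group $G$, with identity $e$, act on a set $X$. By an \emph{invariant measure} we mean a nonzero, $\sigma$-finite, countably additive measure $\mu$ on a $\sigma$-algebra $\Sigma$ of subsets of $X$ such that $gE\in\Sigma$ and $\mu(gE)=\mu(E)$ for all $g\in G$ and $E\in\Sigma$. An invariant measure on $G$ refers to the action by left translations. Product measures are taken on product $\sigma$-algebras.

The measure algebra of $\mu$ is denoted by $\A(\mu)$, and the class of $E\in\Sigma$ by $E^\bullet$. The measure is \emph{ergodic} if $G$ fixes no element of $\A(\mu)$ except $0$ and $1$. The elements of finite measure form a metric space with distance $\mu(E\triangle F)$. The least cardinality of a dense subset of this space is the \emph{weight} of $\mu$, and $\mu$ is \emph{separable} if its weight is countable.

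If $\nu$ is an invariant extension of $\mu$, then $\A(\nu)$ is an object of the following kind.

\begin{definition}
A \emph{system over $\mu$} is a measure algebra $(\B,\bar\nu)$ on which $G$ acts by measure-preserving automorphisms, and which contains $\A(\mu)$ as a subalgebra with the same unit, countable suprema, measure and action. It is \emph{realized} by an invariant extension $\nu$ of $\mu$ if there is a $G$-equivariant measure-preserving isomorphism from $\A(\nu)$ onto $\B$ that is the identity on $\A(\mu)$.
\end{definition}

The construction in \cite{SZ} needs sets of full outer measure. We need this property to survive countable intersections of translates.

\begin{definition}
A set is \emph{thick} if it meets every measurable set of positive measure. For $A\subseteq X$ and a subgroup $H$ of $G$, let $A_H=\{x\in X: Hx\subseteq A\}$. The set $A$ is \emph{$G$-thick} if $A_H$ is thick for every countable subgroup $H$.
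\end{definition}

The next definition lets us treat groups acting on themselves and Euclidean motions together.

\begin{definition}\label{D:admissible}
The action is \emph{admissible} if $G$ is uncountable and at least one of the following holds:

(1) the action is free;

(2) $\cf|G|>\aleph_0$, and for every subgroup $M$ with $|M|<|G|$ there is a countable set $S\subseteq G$ such that $Sx\not\subseteq Mx$ for all $x\in X$.

\nt An invariant measure is \emph{almost free} if, for each $g\neq e$, the fixed points of $g$ lie in a null set.
\end{definition}

A free action with $\cf|G|>\aleph_0$ also satisfies (2), with $S=\{g\}$ for any $g\notin M$. Here is the other main example.

\begin{lemma}\label{L:affine}
Let $G$ be a group of affine bijections of $\R^n$, $n\ge1$, that contains all translations. Then its action is admissible, and every invariant extension of Lebesgue measure is almost free.
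\end{lemma}

\section{The main results}\label{sec:main}

In the two theorems and the two corollaries below, the action of $G$ on $X$ is admissible and $\mu$ is any invariant measure. The first theorem is an invariant version of the construction in \cite{SZ}, valid in every cardinality.

\begin{theorem}\label{T:product}
Let $(K,\mathcal K,\rho)$ be a probability space with $|K|\le|G|$, and let $G$ act on $X\times K$ through the first coordinate. Then the system $\A(\mu\otimes\rho)$ is realized by an invariant extension of $\mu$.
\end{theorem}

This settles the problem stated in the Introduction.

\begin{corollary}\label{C:nonsep}
(1) If $|G|\ge\cont$, then $\mu$ has a nonseparable invariant extension. More precisely, if $\tau$ is an infinite cardinal with $\tau^{\aleph_0}=\tau\le|G|$, then $\mu$ has an invariant extension whose restriction to each set of positive measure has weight at least $2^\tau$.

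(2) Every invariant measure on $G$ has a nonseparable invariant extension if and only if the set $G$ carries some nonseparable probability measure.
\end{corollary}

In Theorem \ref{T:product} the group acts trivially on the new factor, so ergodicity is usually lost. The second theorem allows any action, and the system need not be a product.

\begin{theorem}\label{T:realize}
Let $\theta=|G|$. Suppose that $\theta^{\aleph_0}=\theta$ and that $\mu$ is almost free. Then every system over $\mu$ that is $\sigma$-generated by $\A(\mu)$ together with at most $2^\theta$ further elements is realized by an invariant extension of $\mu$. In particular, if $|X|\le\theta$, then a system $\B$ over $\mu$ is realized by an invariant extension if and only if $|\B|\le2^\theta$.
\end{theorem}

\begin{corollary}\label{C:ergodic}
Under the hypotheses of Theorem \ref{T:realize}, if $\mu$ is ergodic, then it has an ergodic invariant extension whose restriction to each set of positive measure has weight at least $2^\theta$.
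\end{corollary}

\begin{remark}
By Lemma \ref{L:affine}, Theorem \ref{T:realize} applies with $\theta=\cont$ to every isometry-invariant extension of Lebesgue measure on $\R^n$. If that extension is ergodic, it extends further to an ergodic isometry-invariant measure of weight exactly $2^\cont$. At the other extreme, let $|G|^{\aleph_0}=|G|$ and take for $\mu$ the trivial probability measure on $\{\emptyset,G\}$. Then every measure-preserving action of $G$ on a probability algebra of cardinality at most $2^{|G|}$ is isomorphic to the translation action for some invariant probability measure on $G$ itself.
\end{remark}

We end with two limitations. The first shows that the cardinal hypothesis in Theorem \ref{T:realize} and Corollary \ref{C:ergodic} cannot be omitted.

\begin{proposition}\label{P:strong}
Let $\theta$ be an uncountable strong limit cardinal of countable cofinality, such as $\beth_\omega$. Let $G$ be the group of finitely supported even permutations of $\theta$. Then $G$ acts trivially on $\A(\nu)$ for every invariant measure $\nu$ on $G$. Hence $\A(\nu)=\{0,1\}$ whenever $\nu$ is ergodic.
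\end{proposition}

\begin{remark}
The countable--cocountable probability measure on this group is ergodic. It has a nonseparable invariant extension by Corollary \ref{C:nonsep}, but no ergodic one. Under the generalized continuum hypothesis, every uncountable $\theta$ either satisfies $\theta^{\aleph_0}=\theta$ or is as in Proposition \ref{P:strong}. In that case Corollary \ref{C:ergodic} covers exactly the cardinalities for which its conclusion holds for all groups.
\end{remark}

The second limitation is that, although the measure algebra can be prescribed, some sets never become measurable.\footnote{Such sets are called absolutely nonmeasurable. Kharazishvili constructed them in uncountable solvable groups (see \cite{Kh04}), and as far as we know the case of arbitrary groups has been open. For sets that are allowed to depend on a given measure, see Solecki \cite{So}.}

\begin{proposition}\label{P:absolute}
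If an uncountable group acts freely on $X$, then some subset of $X$ is nonmeasurable for every invariant measure.
\end{proposition}

\section{Appendix}

We write $P$ for a probability measure on $\Sigma$ with the same null sets as $\mu$. The algebra $\A(\mu)$ is complete, and every supremum in it is attained on a countable subfamily. For $A\subseteq X$, let $[A]$ be the least element $E^\bullet$ with $A\subseteq E\in\Sigma$, that is, the class of a measurable envelope of $A$. Then $A$ is thick if and only if $[A]=1$. For $g\in G$ and $E\in\Sigma$ we have
$$[gA]=g[A],\qquad [A\cap E]=[A]\wedge E^\bullet,\qquad \Big[\bigcup_{n\in\N}A_n\Big]=\sup_{n\in\N}\,[A_n].$$
We shall often use the fact that two measurable sets with the same trace on a thick set differ by a null set.

\medskip
\nt\textbf{Proof of Lemma \ref{L:affine}:} Here $|G|=\cont$, which has uncountable cofinality. Let $M$ be a subgroup with $|M|<\cont$, and let $F$ be the field generated by the coefficients of its elements. Since $|F|<\cont$, there are reals $t_0,\dots,t_{n+1}$ that are linearly independent over $F$. Let $S$ consist of the translations by the vectors $(t_i,0,\dots,0)$. For $x\in\R^n$, the first coordinate of every point of $Mx$ lies in $V=F+Fx_1+\dots+Fx_n$. If $Sx\subseteq Mx$, then all $n+2$ numbers $t_i$ lie in $V$, whose dimension over $F$ is at most $n+1$. This is impossible. Finally, the fixed points of an affine map other than the identity lie in a hyperplane. $\Box$

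\medskip
The next lemma is the graph construction of \cite{SZ}, applied to a decreasing family of graphs in place of a single one.\footnote{Passing to such a family amounts to adjoining an invariant $\sigma$-ideal of new null sets, a device that goes back to Marczewski.}

\begin{lemma}\label{L:graph}
Let $(K,\mathcal K,\rho)$ be a probability space and let $C_k$, $k\in K$, be pairwise disjoint $G$-thick sets. Then $\A(\mu\otimes\rho)$, with $G$ acting on the first coordinate, is realized by an invariant extension $\nu$ of $\mu$ for which $\bigcup_kC_k$ is measurable and conull.
\end{lemma}

\nt\textbf{Proof:} For a countable subgroup $H$, let
$$\Gamma_H=\{(x,k)\in X\times K: x\in (C_k)_H\}.$$
This set is thick for $\mu\otimes\rho$. Indeed, if $U\in\Sigma\otimes\mathcal K$ has positive measure, then by Fubini's theorem some section $\{x:(x,k)\in U\}$ has positive measure, and that section meets $(C_k)_H$. Also $\Gamma_H$ is $H$-invariant, and it shrinks as $H$ grows.

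Let $\Sigma'$ consist of the sets $A\subseteq X$ such that
\begin{equation}\label{E:trace}
(A\times K)\cap\Gamma_H=U\cap\Gamma_H
\end{equation}
for some countable subgroup $H$ and some $U\in\Sigma\otimes\mathcal K$. Equation (\ref{E:trace}) persists when $H$ is enlarged, and countably many countable subgroups generate a countable subgroup. Hence $\Sigma'$ is a $\sigma$-algebra. By thickness, $A$ determines $U^\bullet$. The map $A\mapsto U^\bullet$ preserves complements and countable unions, so $\nu(A)=(\mu\otimes\rho)(U)$ defines a measure on $\Sigma'$.

For $E\in\Sigma$ we may take $U=E\times K$, so $\nu$ extends $\mu$. Given $g\in G$, enlarge $H$ to contain $g$. Applying $g$ to (\ref{E:trace}) shows that $gA$ corresponds to $gU$. Thus $\nu$ is invariant and the map is equivariant. Every $U$ occurs, with $H=\{e\}$ and $A=\bigcup_k\{x\in C_k:(x,k)\in U\}$. So the map induces the required isomorphism. The choice $U=X\times K$ shows that $\bigcup_kC_k$ is conull. $\Box$

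\medskip
In \cite{SZ} the partition is supplied by a lemma of Fremlin on Lebesgue measure. The following proposition takes its place. When $X=G$, the number of pieces is clearly the largest possible.

\begin{proposition}\label{P:partition}
If the action is admissible, then for every invariant measure the set $X$ can be partitioned into $|G|$ sets that are $G$-thick.
\end{proposition}

\nt\textbf{Proof:} A superset of a $G$-thick set is $G$-thick, so it suffices to find $|G|$ pairwise disjoint $G$-thick sets. Say that a set $C$ \emph{absorbs} a set $Z$ if, for every countable subset $H$ of the acting group, there is a countable subset $S$ of that group such that
$$\text{for each } y\in Z \text{ there is } a\in S \text{ with } Hay\subseteq C.$$
This notion does not involve a measure. The proof has three steps.

\medskip
\nt\textbf{Step 1.} Let a group $L$ of cardinality $\tau$ act on a set $Y$, and suppose that the action satisfies condition (2) of Definition \ref{D:admissible}. We construct sets $Z_n$, $n\in\N$, that cover $Y$, and for each $n$ pairwise disjoint sets $C^n_k\subseteq Y$, $k<\tau$, each of which absorbs $Z_n$.

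Enumerate $L$ as $\{l_\alpha:\alpha<\tau\}$, and define subgroups $L_\alpha$, $\alpha<\tau$, by recursion. Put $L_0=\{e\}$ and take unions at limit ordinals. Given $L_\alpha$, choose a countable set $S_\alpha\ni e$ such that $S_\alpha y\not\subseteq L_\alpha y$ for all $y\in Y$. Let $L_{\alpha+1}$ be generated by $L_\alpha$, $S_\alpha$ and $l_\alpha$. We have $|L_\alpha|\le|\alpha|+\aleph_0<\tau$, so the recursion continues. Since $\cf\tau>\aleph_0$, each countable subset of $L$ lies in some $L_\alpha$.

Well-order $Y$, let $m_\alpha(y)$ be the least point of the orbit $L_\alpha y$, and put
$$s(y)=\{\alpha<\tau: m_{\alpha+1}(y)\ne m_\alpha(y)\}.$$
The points $m_\alpha(y)$ do not increase with $\alpha$, so $s(y)$ is finite.\footnote{For a group acting on itself, $s(y)$ corresponds to the set of indices in the normal form used in the proof of Theorem 1 of \cite{PS}, which is taken there from earlier work. The idea of dividing the indices into countably many unbounded classes also comes from that proof. The result in \cite{PS} concerns covering numbers and involves no measure.} It has two further properties.

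\smallskip
(a) If $h\in L_\alpha$, then $s(hy)$ and $s(y)$ have the same elements $\ge\alpha$.

(b) For all $\alpha<\tau$ and $y\in Y$, there is $a\in S_\alpha$ with $\alpha\in s(ay)$.
\smallskip

\nt Property (a) holds because $L_\beta hy=L_\beta y$ for $\beta\ge\alpha$. For (b), take $a\in S_\alpha$ with $ay\notin L_\alpha y$. Then $m_\alpha(ay)\ne m_\alpha(y)$, while $m_{\alpha+1}(ay)=m_{\alpha+1}(y)$. So $\alpha$ belongs to $s(ay)$ or to $s(y)=s(ey)$.

Partition $\tau$ into sets $W^n_k$ ($n\in\N$, $k<\tau$) of cardinality $\tau$. Each of them is unbounded in $\tau$. Let $W^n=\bigcup_kW^n_k$, and define
$$Z_n=\{y: s(y)\cap W^n=\emptyset\},\qquad
C^n_k=\{y\notin Z_n:\max(s(y)\cap W^n)\in W^n_k\}.$$
The sets $Z_n$ cover $Y$ because each $s(y)$ is finite. For fixed $n$ the sets $C^n_k$ are pairwise disjoint.

Given $n$, $k$ and a countable $H\subseteq L$, pick $\alpha\in W^n_k$ with $H\subseteq L_\alpha$. We check that $S=S_\alpha$ works. Let $y\in Z_n$, and choose $a\in S_\alpha$ as in (b). Since $a\in L_{\alpha+1}$, property (a) shows that $s(ay)$ contains no element of $W^n$ greater than $\alpha$. Thus $\max(s(ay)\cap W^n)=\alpha$. By (a) again, $\max(s(hay)\cap W^n)=\alpha$ for every $h\in H$. Hence $Hay\subseteq C^n_k$.

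\medskip
\nt\textbf{Step 2.} Suppose that sets $Z_n$, $n\in\N$, cover $X$, and that for each $n$ there are pairwise disjoint sets $C^n_k$, $k<\tau$, which absorb $Z_n$ for the action of $G$. We show that there are $\tau$ pairwise disjoint $G$-thick sets.

Let $A\subseteq X$. As the countable subgroup $H$ grows, $[A_H]$ decreases. The infimum of $P([A_H])$ is attained, at the subgroup generated by a minimizing sequence. It follows that there is a least element $c(A)$ among the $[A_H]$, and that $[A_H]=c(A)$ for all sufficiently large countable $H$. Given $g\in G$, we may take such an $H$ containing $g$. Then $gA_H=A_H$, so $g\,c(A)=c(A)$. Thus $c(A)$ is $G$-invariant.

Take $A=C^n_k$ and an $H$ with $[A_H]=c(A)$. Absorption gives a countable $S$ with $Z_n\subseteq\bigcup_{a\in S}a^{-1}A_H$. Therefore $[Z_n]\le c(A)$, and by invariance
$$u_n:=\sup_{g\in G}g[Z_n]\le c(C^n_k)\qquad\text{for all }k<\tau.$$
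The elements $u_n$ are invariant and have supremum $1$. Choose pairwise disjoint sets $U_n\in\Sigma$ with $U_n^\bullet=u_n\setminus\sup_{m<n}u_m$, and put
$$C_k=\bigcup_{n\in\N}(C^n_k\cap U_n).$$
These sets are pairwise disjoint. Let $H$ be a countable subgroup. Since $U_n^\bullet$ is invariant, $(U_n)_H$ is measurable and differs from $U_n$ by a null set. Hence, for every $n$,
$$[(C_k)_H]\ge[(C^n_k)_H\cap(U_n)_H]=[(C^n_k)_H]\wedge U_n^\bullet=U_n^\bullet.$$
So $(C_k)_H$ is thick. Together with Step 1 for $L=G$ and $Y=X$, this proves the proposition when $\cf|G|>\aleph_0$.

\medskip
\nt\textbf{Step 3.} It remains to treat a free action with $\theta=|G|$ uncountable and of countable cofinality. We first find $\tau$ disjoint $G$-thick sets for any given infinite $\tau<\theta$.

Since $\theta$ is a limit cardinal, $G$ is a union of subgroups $L^j$, $j\in\N$, whose cardinalities are regular, uncountable and at least $\tau$. Let $T$ contain one point from each $G$-orbit. The sets $L^jT$ cover $X$. Fix $j$, and write $L=L^j$ and $Y=LT$. Choose representatives for the left cosets of $L$, so that each $g\in G$ is uniquely $u\tilde g$ with $u$ a representative and $\tilde g\in L$. By freeness, we can define $r:X\to Y$ by $r(gt)=\tilde gt$ for $g\in G$ and $t\in T$. Then
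\begin{equation}\label{E:retract}
r(gy)=\tilde gy\qquad(g\in G,\ y\in Y).
\end{equation}
Apply Step 1 to the free action of $L$ on $Y$. Suppose that $C\subseteq Y$ absorbs $Z\subseteq Y$ for this action, and let $H\subseteq G$ be countable. Take the set $S\subseteq L$ that corresponds to $\{\tilde h:h\in H\}$. For $y\in Z$ there is $a\in S$ with $r(hay)=\tilde hay\in C$ for all $h\in H$, by (\ref{E:retract}). Thus $r^{-1}(C)$ absorbs $Z$ for the action of $G$. Preimages of disjoint sets are disjoint. Letting $j$ vary, we obtain the hypothesis of Step 2, and hence $\tau$ disjoint $G$-thick sets. This holds for every invariant measure.

Now choose infinite cardinals $\tau_n<\theta$ with supremum $\theta$. Start with $\mu_0=\mu$ and $R_0=X$. Suppose that $\mu_n$ is an invariant extension of $\mu$ for which $R_n$ is measurable and conull. Take $\tau_n$ disjoint sets that are $G$-thick for $\mu_n$, and intersect them with $R_n$. They remain $G$-thick for $\mu_n$, because each $(R_n)_H$ is conull. Call one of them $R_{n+1}$ and set the others aside. By Lemma \ref{L:graph} with a one-point space $K$, the measure $\mu_n$ has an invariant extension $\mu_{n+1}$ for which $R_{n+1}$ is measurable and conull.

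The sets put aside at stage $n$ lie in $R_n\setminus R_{n+1}$. They are $G$-thick for $\mu_n$, and therefore for $\mu$. Over all stages they form $\theta$ pairwise disjoint $G$-thick sets. $\Box$

\medskip
\nt\textbf{Proof of Theorem \ref{T:product}:} Index $|K|$ of the sets from Proposition \ref{P:partition} by the points of $K$, and apply Lemma \ref{L:graph}. $\Box$

\medskip
For Theorem \ref{T:realize} we need two known facts. Given an infinite set $\Lambda$, let $\Omega=\{0,1\}^\Lambda$, with its product $\sigma$-algebra $\mathcal F$ and the fair coin measure $\pi$. The first fact is a form of the Hausdorff--Tarski theorem on independent families. We include the short proof.

\begin{lemma}\label{L:dense}
If $\tau$ is infinite, $\tau^{\aleph_0}=\tau$ and $|\Lambda|=2^\tau$, then there is $K\subseteq\Omega$ with $|K|\le\tau$ that meets every nonempty member of $\mathcal F$.
\end{lemma}

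\nt\textbf{Proof:} Identify $\Lambda$ with the power set of $\tau$. For a countable $J\subseteq\tau$ and a countable family $\mathcal E$ of subsets of $J$, define $z\in\Omega$ by letting $z(\lambda)=1$ exactly when $\lambda\cap J\in\mathcal E$. Let $K$ be the set of these points, of which there are at most $\tau^{\aleph_0}=\tau$. Countably many distinct subsets of $\tau$ have distinct traces on some countable $J$. So any assignment of values to countably many coordinates is matched by a point of $K$. Every member of $\mathcal F$ depends on countably many coordinates. $\Box$

\medskip
The second fact is the relative form of Maharam's embedding theorem. For finite measures it is in \S333 of \cite{Fr} (see 333F). The $\sigma$-finite case follows by applying it to each member of a countable partition of $X$ into measurable sets of finite measure. The embedding is not asserted to respect any group action.

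\begin{lemma}\label{L:maharam}
Let $\B$ be a system over $\mu$ that is $\sigma$-generated by $\A(\mu)$ and at most $|\Lambda|$ further elements. There is a measure-preserving Boolean embedding $j:\B\to\A(\mu\otimes\pi)$ that preserves countable suprema and satisfies $j(E^\bullet)=(E\times\Omega)^\bullet$ for all $E\in\Sigma$.
\end{lemma}

We also need thick sets whose translates under a countable subgroup do not overlap.

\begin{lemma}\label{L:selectors}
Assume the hypotheses of Theorem \ref{T:realize}, and let $K$ be a set with $|K|\le\theta$. There are thick sets $T_{H,k}\subseteq X$, indexed by the countable subgroups $H$ of $G$ and the points $k\in K$, such that the sets $hT_{H,k}$ are pairwise disjoint for distinct triples $(H,k,h)$ with $h\in H$.
\end{lemma}

\nt\textbf{Proof:} There are at most $\theta^{\aleph_0}=\theta$ pairs $(H,k)$. By Proposition \ref{P:partition}, we can allot $\aleph_1$ sets that are $G$-thick to each pair, with all the allotted sets pairwise disjoint. Fix $(H,k)$, and let $C_\xi$, $\xi<\omega_1$, be its sets. Put
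$$D_\xi=\{x\in(C_\xi)_H: hx\ne x\text{ for all }h\in H\setminus\{e\}\}.$$
This set is $H$-invariant, and it is thick because $\mu$ is almost free. Let $A_\xi$ contain exactly one point from each $H$-orbit in $D_\xi$. Then $\sup_{h\in H}[hA_\xi]=[D_\xi]=1$.

Choose $h_\xi\in H$ by recursion. Let $v_\xi=\sup_{\eta<\xi}[h_\eta A_\eta]$. If $v_\xi\ne1$, pick $h_\xi$ with $[h_\xi A_\xi]\not\le v_\xi$. The numbers $P(v_\xi)$ increase strictly, so $v_\xi=1$ for some $\xi<\omega_1$. For this $\xi$, the countable union $T_{H,k}=\bigcup_{\eta<\xi}h_\eta A_\eta$ is thick. It meets each $H$-orbit at most once, and its points have trivial stabilizers in $H$. Hence its $H$-translates are pairwise disjoint. They lie within the sets allotted to $(H,k)$, which gives the remaining disjointness. $\Box$

\medskip
\nt\textbf{Proof of Theorem \ref{T:realize}:} Let $(\B,\bar\nu)$ be the given system, and let $|\Lambda|=2^\theta$. Take $K\subseteq\Omega$ from Lemma \ref{L:dense} with $\tau=\theta$, the embedding $j$ from Lemma \ref{L:maharam}, and the sets $T_{H,k}$ from Lemma \ref{L:selectors}. For each countable subgroup $H$, consider the graph
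$$\Gamma_H=\{(x,k): k\in K,\ x\in T_{H,k}\}\subseteq X\times\Omega.$$
It is thick for $\mu\otimes\pi$. Indeed, let $U\in\Sigma\otimes\mathcal F$ have positive measure. The points $z\in\Omega$ for which $\{x:(x,z)\in U\}$ has positive measure form a nonempty member of $\mathcal F$. So one of them is a point $k\in K$, and the section at $k$ meets $T_{H,k}$.

For $A\subseteq X$ and $h\in H$, let
$$\Gamma_H(h,A)=\{(x,k)\in\Gamma_H: hx\in A\}.$$
Say that $A$ \emph{represents} $b\in\B$ if there is a countable subgroup $H_0$ with the following property: for every countable subgroup $H\supseteq H_0$ and every $h\in H$, there is $U\in\Sigma\otimes\mathcal F$ such that
\begin{equation}\label{E:rep}
\Gamma_H(h,A)=U\cap\Gamma_H\qquad\text{and}\qquad U^\bullet=j(h^{-1}b).
\end{equation}
We verify five properties of this relation.

(i) \emph{A set represents at most one element.} If $A$ represents $b$ and $b'$, use (\ref{E:rep}) with $h=e$ and an $H$ that is large enough for both. The two sets $U$ have the same trace on the thick set $\Gamma_H$. So $j(b)=j(b')$, and $b=b'$.

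(ii) \emph{If $A_n$ represents $b_n$ for each $n\in\N$, then $X\setminus A_0$ represents $1\setminus b_0$, and $\bigcup_nA_n$ represents $\sup_nb_n$.} Take for $H_0$ the group generated by the subgroups that witness the hypotheses. The maps $A\mapsto\Gamma_H(h,A)$ and $b\mapsto j(h^{-1}b)$ both preserve complements and countable suprema.

(iii) \emph{Each $E\in\Sigma$ represents $E^\bullet$.} Take $U=h^{-1}E\times\Omega$.

(iv) \emph{If $A$ represents $b$ and $g\in G$, then $gA$ represents $gb$.} Let $H$ contain $H_0$ and $g$, and let $h\in H$. Then $\Gamma_H(h,gA)=\Gamma_H(g^{-1}h,A)$. By (\ref{E:rep}), this is the trace on $\Gamma_H$ of a set whose class is $j((g^{-1}h)^{-1}b)=j(h^{-1}gb)$.

(v) \emph{Every $b\in\B$ is represented.} For each $g\in G$ choose $U_g\in\Sigma\otimes\mathcal F$ with $U_g^\bullet=j(g^{-1}b)$. Put
$$A=\bigcup_{H}\ \bigcup_{k\in K}\ \bigcup_{h\in H}\ \{hx: x\in T_{H,k},\ (x,k)\in U_h\},$$
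where $H$ runs over the countable subgroups. By Lemma \ref{L:selectors}, a point $hx$ with $x\in T_{H,k}$ and $h\in H$ determines $H$, $k$, $h$ and $x$. Hence $\Gamma_H(h,A)=U_h\cap\Gamma_H$ for all $H$ and all $h\in H$, as required.

Let $\Sigma'$ be the family of sets that represent some element, and let $q(A)$ be the element represented by $A\in\Sigma'$. By (i)--(iii), $\Sigma'$ is a $\sigma$-algebra containing $\Sigma$, and $q:\Sigma'\to\B$ is a $\sigma$-homomorphism with $q(E)=E^\bullet$ for $E\in\Sigma$. Therefore $\nu(A)=\bar\nu(q(A))$ defines a measure that extends $\mu$. By (iv), $\nu$ is invariant and $q$ is equivariant. By (v), $q$ is onto, and its kernel is the ideal of $\nu$-null sets. So $\nu$ realizes $\B$.

The last assertion of the theorem follows, since $|\A(\nu)|\le2^{|X|}$ for every measure $\nu$ on $X$. $\Box$

\medskip
\nt\textbf{Proof of Corollary \ref{C:nonsep}:} (1) Take $|\Lambda|=2^\tau$ and $K$ as in Lemma \ref{L:dense}, and let $\rho$ be the trace of $\pi$ on the thick set $K$. Then $\A(\mu\otimes\rho)$ is isomorphic to $\A(\mu\otimes\pi)$. A set $U\in\Sigma\otimes\mathcal F$ of finite positive measure depends on only countably many coordinates in $\Lambda$. As $\lambda$ runs over the other coordinates, the sets $U\cap\{z(\lambda)=1\}$ are at mutual distance $(\mu\otimes\pi)(U)/2$. So the restriction to $U$ has weight at least $2^\tau$. Now apply Theorem \ref{T:product}. The first sentence of (1) is the case $\tau=\cont$.

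(2) If $\rho$ is a nonseparable probability measure on the set $G$, then $\mu\otimes\rho$ is nonseparable, and Theorem \ref{T:product} applies with $K=G$. Conversely, a nonseparable extension of the countable--cocountable probability measure on $G$ is a nonseparable probability measure. $\Box$

\medskip
\nt\textbf{Proof of Corollary \ref{C:ergodic}:} Let $\Lambda=G\times I$ with $|I|=2^\theta$. Let $G$ act on $\Omega$ by $(gz)(h,i)=z(g^{-1}h,i)$, and diagonally on $X\times\Omega$. Theorem \ref{T:realize} applies to $\B=\A(\mu\otimes\pi)$, and the weight is bounded below as in the preceding proof. It remains to check that $\B$ is ergodic.

Suppose that $U^\bullet$ is invariant. The function $f(x)=\pi(U_x)$, where $U_x$ is the section at $x$, satisfies $f(gx)=f(x)$ almost everywhere for each $g$. Since $\mu$ is ergodic, $f$ equals a constant $p$ almost everywhere. There is a countable $J\subseteq G$ such that $U$ depends only on $x$ and the coordinates in $J\times I$. Choose $g\notin JJ^{-1}$, so that $gJ\cap J=\emptyset$. For every $x$ the sets $U_x$ and $(gU)_x$ are independent. For almost every $x$ they differ by a null set and have measure $p$. Hence $p=p^2$, and $U^\bullet$ is $0$ or $1$. $\Box$

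\medskip
\nt\textbf{Proof of Proposition \ref{P:strong}:} The group $G$ is simple and has cardinality $\theta$. Write $G=\bigcup_nX_n$ with $\aleph_0\le|X_n|<\theta$, and take envelopes in $\A(\nu)$. Two measurable sets with classes below $[X_n]$ and the same trace on $X_n$ differ by a null set. So there are at most $2^{|X_n|}$ elements below $[X_n]$.

The invariant element $u_n=\sup_gg[X_n]$ is the supremum of countably many translates of $[X_n]$. Hence there are at most $(2^{|X_n|})^{\aleph_0}=2^{|X_n|}$ elements below $u_n$. The group of all permutations of these elements has cardinality less than $\theta$, because $\theta$ is a strong limit. Thus the action of $G$ on them has a nontrivial kernel, and by simplicity it is trivial. Since $\sup_nu_n=1$, the group fixes every element of $\A(\nu)$. $\Box$

\medskip
\nt\textbf{Proof of Proposition \ref{P:absolute}:} Take a strictly increasing continuous chain $(L_\alpha)_{\alpha<\omega_1}$ of countably infinite subgroups, with union $L$. Pick $g_\alpha\in L_{\alpha+1}\setminus L_\alpha$ for each $\alpha$. The cosets $L_0g_\alpha$ are distinct.

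Fix $\alpha$. Enumerate $L_{\alpha+1}\setminus L_\alpha$ as $y_0,y_1,\dots$, and list the cosets $L_0y$ that it contains, without repetition, as $O_0,O_1,\dots$ (this list may be finite). For each $i$, the set $\{g_\xi y_i:\xi<\alpha\}$ meets each $O_n$ at most once. Since $O_n$ is infinite, we can choose
$$a_n\in O_n\setminus\{g_\xi y_i:\xi<\alpha,\ i\le n\}.$$
Let $B$ consist of $e$ and all the points chosen, for all $\alpha$. Then $L_0B=L$. If $\xi<\alpha$ and $g_\xi y_i\in B$, then $g_\xi y_i$ lies in $L_{\alpha+1}\setminus L_\alpha$, so it equals $a_n$ for some $n<i$. Consequently,
\begin{equation}\label{E:finite}
\{\xi<\alpha: g_\xi y\in B\}\ \text{ is finite for every } y\in L_{\alpha+1}\setminus L_\alpha.
\end{equation}

Let $T$ contain one point from each $L$-orbit in $X$, and put $A=BT$. Suppose that $A$ is measurable for an invariant measure $\mu$. Since $L_0A=X$, we have $\mu(A)>0$, and so $P(g_\xi^{-1}A)>0$ for all $\xi<\omega_1$. There are therefore $\varepsilon>0$ and distinct $\xi_0,\xi_1,\dots$ with $P(g_{\xi_n}^{-1}A)\ge\varepsilon$ for all $n$. The set $E=\limsup_ng_{\xi_n}^{-1}A$ satisfies $P(E)\ge\varepsilon$.

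Choose $\beta<\omega_1$ greater than every $\xi_n$. If $yt\in E$ with $y\in L$ and $t\in T$, then by freeness $g_{\xi_n}y\in B$ for infinitely many $n$. By (\ref{E:finite}), this forces $y\in L_\beta$. Thus $E\subseteq L_\beta T$. But $L_\beta T$ has uncountably many disjoint translates, one for each left coset of $L_\beta$ in $L$. So $E$ has uncountably many disjoint translates of positive measure, which contradicts $\sigma$-finiteness. $\Box$

\end{document}
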